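\documentclass[a4paper, oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, bm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rpos}{\mathbb{R}_{>0}}
\newcommand{\bmk}{\bm{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\msC}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
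\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Conical zeta values and fields with complex places]{Conical zeta values and the zeta values of number fields with complex places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bekki expressed the partial zeta values of totally real fields at integers $k\geq 2$ through conical zeta values of algebraic cones. We extend his theorem to every number field, allowing one irrational linear form in the denominators for each complex place. This number is minimal in a natural class of identities that hold orbit by orbit. For the Dedekind zeta function of any subfield of an abelian extension of a totally real field, we obtain a formula with neither irrational forms nor congruence conditions, up to a factor $1$, $\pi$ or $\pi^2$. The factor is $1$ for all totally complex quartic fields and for all CM fields of degree divisible by four.
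\end{abstract}

\maketitle

\section{Introduction}

\subsection{The conical zeta values}
By a \emph{cone} we mean a set $C=\sum_{i=1}^s\Rpos\alpha_i\subset\R^n$. It is \emph{algebraic} if the vectors $\alpha_i$ can be chosen with algebraic coordinates. A cone $C\subset\Rpos^n$ and an index $\bmk\in\Z_{\geq1}^n$ determine the \emph{conical zeta value}
\[
\zeta_C(\bmk)=\sum_{x\in C\cap\Z^n}\frac{1}{x_1^{k_1}\cdots x_n^{k_n}}
\]
of weight $|\bmk|=k_1+\cdots+k_n$, provided that the series converges; see \cite{gpz}. The cone $0<x_1<\cdots<x_n$ gives the multiple zeta values. Terasoma \cite{terasoma} showed that rational cones give only $\Q^{ab}$-linear combinations of cyclotomic multiple zeta values. For irrational cones there is the following result, in which $d_F$ is the discriminant and $\zeta_{F,+}(\mfa^{-1},s)$ is the narrow partial zeta function.

\begin{thm}[Bekki \cite{bekki}]\label{thm bekki}
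For a fractional ideal $\mfa$ of a totally real field $F$ of degree $n$, one can find algebraic cones $C_1,\dots,C_m\subset\Rpos^n$ with
\[
\zeta_{F,+}(\mfa^{-1},k)\in\frac1{\sqrt{d_F}}\sum_{i=1}^m\sum_{|\bmk|=nk}\Q\,\zeta_{C_i}(\bmk)\qquad\text{for all }k\in\Z_{\geq2}.
\]
\end{thm}

Related identities for symmetric cones were obtained by Duke, Imamo\=glu and T\'oth \cite{dit}, using a method of Hurwitz. For fields with complex places one has Shintani's decomposition \cite{shintani}, its signed version \cite{ef}, and the Shintani--Barnes cocycle \cite{bekki2}. These use sums over rational cones, and the denominator in Shintani's formula involves all $n$ embeddings of $F$. We know of no earlier analogue of Theorem \ref{thm bekki} for general number fields.

\subsection{Main results}
Let $\lambda=(\lambda_1,\dots,\lambda_q)$ be a tuple of linear forms with algebraic coefficients, and let $\Q(\lambda)$ be the field that the coefficients generate. We call
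\begin{equation}\label{eqn defect}
\zeta_{C,\lambda}(\bmk)=\sum_{x\in C\cap\Z^n}\frac1{x_1^{k_1}\cdots x_{n-q}^{k_{n-q}}\,\lambda_1(x)^{k_{n-q+1}}\cdots\lambda_q(x)^{k_n}}
\end{equation}
a conical zeta value of \emph{defect} $q$. The values of defect $0$ are the ordinary ones. Shintani's formula has $n$ irrational forms, and Theorem \ref{thm bekki} has none. Our first theorem holds in every signature and reduces to Theorem \ref{thm bekki} when $r_2=0$.

\begin{thm}[cf.~Theorem \ref{thm all}]\label{thm intro all}
Let $F$ be any number field, of degree $n$ and with $r_2$ complex places, and let $\mfa$ be a fractional ideal. There are algebraic cones $C_1,\dots,C_m\subset\Rpos^n$ and $r_2$-tuples $\lambda^{(1)},\dots,\lambda^{(m)}$ with
\[
\zeta_{F,+}(\mfa^{-1},k)\in\frac1{\sqrt{d_F}}\sum_{i=1}^m\sum_{|\bmk|=nk}\Q(\lambda^{(i)})\,\zeta_{C_i,\lambda^{(i)}}(\bmk)\qquad\text{for all }k\in\Z_{\geq2}.
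\]
\end{thm}

Here and below only absolutely convergent values are used. Both theorems come from identities that hold separately on each orbit of the unit group. Theorem \ref{thm sharp} shows that the defect $r_2$ cannot be lowered by identities of that shape.

Nevertheless, class field theory allows us to reach defect $0$ for many fields with complex places. Let us call a number field \emph{quasi-real} if it lies in an abelian extension of a totally real number field. Put
\begin{equation}\label{eqn e}
e(F)=\begin{cases}
1&\text{if $d_F<0$,}\\
2&\text{if $d_F$ is a positive non-square, $F$ has both real and complex places,}\\
&\text{and $F$ is quadratic over a totally real field,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{thm}[cf.~Theorem \ref{thm dedekind}]\label{thm intro dedekind}
Let $F$ be quasi-real of degree $n$, and let $e=e(F)$. There are algebraic cones $C_1,\dots,C_m$, lying in $\Rpos^n$ if $e=0$ and in $\Rpos^{n+1}$ otherwise, with
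\[
\zeta_F(k)\in\frac1{\pi^e\sqrt{|d_F|}}\sum_{i=1}^m\sum_{|\bmk|=nk+e}\Q\,\zeta_{C_i}(\bmk)\qquad\text{for all }k\in\Z_{\geq2}.
\]
\end{thm}

Theorem \ref{thm hecke} is a companion result for abelian $L$-functions. It covers in particular all ray class characters of totally real fields, of any conductor and signature.

\begin{ex}
Let $F$ be a totally complex quartic field, whose Galois group may be $S_4$. The complex conjugations lie in the normal Klein four-group of $S_4$, so $F$ is quasi-real (see Section \ref{sec statement}), and $e(F)=0$. Hence $\sqrt{d_F}\,\zeta_F(k)$ is a rational linear combination of ordinary conical zeta values of weight $4k$ for algebraic cones in $\Rpos^4$, exactly as in Theorem \ref{thm bekki}. Likewise, every CM field is quasi-real, with $e(F)=0$ if $4\mid n$ and $e(F)=1$ otherwise.
\end{ex}

\begin{rmk}
The best conceivable statement would have defect $0$ for all number fields. We neither prove nor disprove it, and complex cubic fields are the first open case for $\zeta_F(k)$. Theorem \ref{thm sharp} excludes a class of identities; it is not a linear independence theorem for the numbers themselves. We also do not know whether the factor $\pi^e$ can be removed. Note finally that Theorem \ref{thm intro dedekind} concerns $\zeta_F$ and not the individual partial zeta functions.
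\end{rmk}

Section \ref{sec main} contains the precise statements and the proofs. We first write $N(x)^{-k}$ as a sum of rational functions over the units. For totally real fields such formulas appear in the work of Sczech \cite{sczech} and underlie \cite{bekki}. We use the triangulation of Colmez \cite{colmez}, a degree argument in the manner of Diaz y Diaz and Friedman \cite{df}, and auxiliary elements similar to the twisters of Espinoza and Friedman \cite{ef}. The new point is to let the denominators depend on the sector containing $x$, and to compute the degree on the space of local traces, whose dimension matches the unit rank. For Theorem \ref{thm intro dedekind} we factor $\zeta_F$ into $L$-functions of totally real fields and then remove the congruence conditions, which are controlled by a single Dirichlet character. Section \ref{sec example} treats two fields explicitly.

\section{Main Theorems}\label{sec main}

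\paragraph{Convention}
\begin{itemize}
\item We regard $\overline\Q$ as a subfield of $\C$ and write $\ii=\sqrt{-1}$.
\item For a tuple $L=(L_1,\dots,L_n)$ we write $L^{\bmk}=\prod L_i^{k_i}$. Also $\bmk!=\prod k_i!$ and $\one=(1,\dots,1)$.
\item Characters of $\Gal(\overline\Q/\Q)$ are identified with Dirichlet characters through the arithmetic Frobenius. The Gauss sum of the primitive character attached to $\psi$ is $\mfg(\psi)$.
\item For the Artin formalism, reciprocity, and the Siegel--Klingen theorem we refer to \cite[Chapter VII]{neukirch}.
\end{itemize}

\subsection{Cones and conical zeta values}
As in \cite{bekki}, a cone need not have full dimension. For a subfield $K\subset\R$, it is \emph{$K$-rational} if it has generators in $K^n$. The $K$-rational cones are exactly the nonempty sets defined by finitely many conditions $W(x)>0$ or $W(x)=0$, where the $W$ are linear forms over $K$.

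\begin{dfn}
\begin{enumerate}
\item We use the notation \eqref{eqn defect} when $C\subset\Rpos^n$ is a cone, the forms $x_1,\dots,x_{n-q},\lambda_1,\dots,\lambda_q$ are linearly independent and do not vanish on $C\cap\Z^n$, and the series converges absolutely.
\item For a finite set $\msC$ of cones in $\Rpos^n$, let $\mcZ_w(\msC)$ be the $\Q$-span of the convergent values $\zeta_C(\bmk)$ with $C\in\msC$, $\bmk\in\Z_{\geq1}^n$ and $|\bmk|=w$. Its span over a subfield $R\subset\C$ is written $R\,\mcZ_w(\msC)$.
\end{enumerate}
\end{dfn}

\subsection{Statement of the main theorems}\label{sec statement}
Let $F$ be a number field of degree $n=r_1+2r_2$ with normal closure $F'$. Number its infinite places $v=1,\dots,r$, where $r=r_1+r_2$. Let $X=\Hom(F,\C)$, so that
\[
F\subset F_\R:=F\otimes\R\subset F\otimes\C=\C^X .
\]
For $z\in\C^X$ put
\[
N(z)=\prod_{\sigma\in X}z_\sigma,\qquad \Tr_v(z)=\sum_{\sigma\mid v}z_\sigma,\qquad \Tr(z)=\sum_v\Tr_v(z).
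\]
Let $T$ be the set of $x\in F_\R^\times$ that are positive at all real places, and write $\mfa_+=\mfa\cap T$ and $\mcO_{F,+}^\times=\mcO_F^\times\cap T$. Then
\[
\zeta_{F,+}(\mfa^{-1},s)=\sum_{x\in\mfa_+/\mcO_{F,+}^\times}N(x)^{-s}\qquad(\re s>1).
\]
A \emph{type} is a set $\Sigma\subset X$ consisting of one embedding from each complex place. Let $F_\Sigma$ be the compositum of the fields $\sigma(F)$ for $\sigma\in\Sigma$, with $F_\emptyset=\Q$.

\begin{thm}\label{thm all}
Let $\mfa$ be a fractional ideal of a number field $F$. There are $(F'\cap\R)$-rational cones $C_1,\dots,C_m\subset\Rpos^n$ and tuples $\lambda^{(1)},\dots,\lambda^{(m)}$, each consisting of the embeddings of a type written in a $\Z$-basis of $\mfa$, such that for all $k\in\Z_{\geq2}$
\[
\sqrt{d_F}\,\zeta_{F,+}(\mfa^{-1},k)\in\sum_{i=1}^m\sum_{\bmk}\Q(\lambda^{(i)})\,\zeta_{C_i,\lambda^{(i)}}(\bmk).
\]
Here $\bmk\in\Z_{\geq1}^n$ runs over the indices with $|\bmk|=nk$ and $k_{r+1},\dots,k_n\leq k$. All these series converge absolutely.
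\end{thm}

A field $F$ is quasi-real if and only if the complex conjugations in $\Gal(F'/\Q)$ commute. Indeed, suppose that $F\subset E$ with $E$ abelian over a totally real field $K$. The complex conjugations of $\overline\Q$ fix every conjugate of $K$ pointwise, so they commute on every conjugate of $E$. Conversely, commuting conjugations generate an abelian normal subgroup with totally real fixed field.

\begin{thm}\label{thm hecke}
Let $E/F$ be a finite abelian extension with $E$ quasi-real, and let $\chi$ be a character of $\Gal(E/F)$. Let $\xi$ be the determinant of the representation of $\Gal(\overline\Q/\Q)$ induced by $\chi$, and define $e\in\{1,2\}$ by $\xi(-1)=(-1)^e$. There is a finite set $\msC$ of algebraic cones in $\Rpos^{n+1}$ such that
\[
(2\pi\ii)^e\,\mfg(\bar\xi)\,L(k,\chi)\in\Q(\chi)\,\mcZ_{nk+e}(\msC)\qquad\text{for all }k\in\Z_{\geq2}.
\]
\end{thm}

\begin{thm}\label{thm dedekind}
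Let $F$ be quasi-real and let $e=e(F)$ be as in \eqref{eqn e}. There is a finite set $\msC$ of algebraic cones in $\Rpos^{n+\min(e,1)}$ such that
\[
\pi^e\sqrt{|d_F|}\,\zeta_F(k)\in\mcZ_{nk+e}(\msC)\qquad\text{for all }k\in\Z_{\geq2}.
\]
\end{thm}

For the last theorem, $F$ is again arbitrary. Fix independent units $\eps_1,\dots,\eps_{r-1}\in\mcO_{F,+}^\times$, and let $\Gamma=\{\eps^m\mid m\in\Z^{r-1}\}$ be the group that they generate. For $x\in F_\R$ put $|x|_v=|x_\sigma|$, where $\sigma\mid v$, and
\[
\|x\|=\max_v|x|_v,\qquad \theta(x)=\|x\|^{-r}\prod_v|x|_v\quad(x\neq0).
\]

\begin{thm}\label{thm sharp}
Let $k\geq1$, let $C_1,\dots,C_m\subset T$ be cones, and let $g_i=c_i/(P_iQ_i)$, with $c_i\in\C$, be rational functions of degree $-nk$ on $\C^X$. Assume that
\begin{enumerate}
\item[(a)] $P_i$ is a product of linear forms $L$ that are real on $F_\R$ and satisfy $L(x)\gg\|x\|$ on $C_i$;
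\item[(b)] $Q_i$ is a monomial in the variables $z_\sigma$;
\item[(c)] $|g_i(x)|\ll\theta(x)^cN(x)^{-k}$ on $C_i$, for some $c>0$.
\end{enumerate}
Suppose that
\begin{equation}\label{eqn orbit}
\sum_{u\in\Gamma}\ \sum_{i:\,ux\in C_i}g_i(ux)=N(x)^{-k}\qquad\text{for all }x\in\mfa_+ .
\end{equation}
Then for every type $\Sigma$, some $Q_i$ is divisible by $\prod_{\sigma\in\Sigma}z_\sigma$.
\end{thm}

\begin{rmk}
The proofs of Theorems \ref{thm bekki} and \ref{thm all} rest on identities \eqref{eqn orbit} satisfying (a)--(c). Within this class, therefore, the defect $r_2$ is optimal and all $2^{r_2}$ types are needed. If $Q_i=1$, then (c) follows from (a). So an identity \eqref{eqn orbit} whose denominators are all as in (a) exists if and only if $F$ is totally real.
\end{rmk}

\subsection{A summation formula over the units}
For $x\in T$ put $\ell(x)=(\log(|x|_v/|x|_1))_{2\leq v\leq r}$. Then $\ell(\eps^m)=Bm$ for a square matrix $B$, which is invertible by Dirichlet's unit theorem and the product formula. If $r\geq2$, we arrange that $\det B>0$ by inverting $\eps_1$ if necessary. Since $\theta(x)\leq\min_v|x|_v/\max_v|x|_v$, we have
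\begin{equation}\label{eqn theta}
\theta(\eps^mx)\leq\exp(-\|Bm+\ell(x)\|_\infty).
\end{equation}
Thus $\sum_{u\in\Gamma}\theta(ux)^c$ is bounded on $T$ for each $c>0$, and consequently
\begin{equation}\label{eqn conv}
\sum_{x\in\mfa_+}\theta(x)^kN(x)^{-k}<\infty\qquad(k\geq2).
\end{equation}
For a permutation $\nu\in S_{r-1}$ and $1\leq i\leq r$, put $\eps_{\nu,i}=\eps_{\nu(1)}\cdots\eps_{\nu(i-1)}$. For a vector $p\in\C^r$, let $\tr p$ be the sum of its coordinates.

\begin{lem}\label{lem degree}
Let $p\colon\Gamma\to\Rpos^r$ be any map with $p(u)_v\asymp|u|_v$ for all $u$ and $v$. Then
\begin{equation}\label{eqn degree}
\sum_{u\in\Gamma}\sum_{\nu\in S_{r-1}}\sgn(\nu)\,
\frac{\det\bigl(p(u\eps_{\nu,1}),\dots,p(u\eps_{\nu,r})\bigr)}{\prod_{i=1}^r\tr p(u\eps_{\nu,i})}=1,
\end{equation}
and the series converges absolutely.
\end{lem}

\begin{proof}
The case $r=1$ is trivial, so let $r\geq2$. Orient $\Delta=\{y\in\Rpos^r\mid\tr y=1\}$ by the coordinates $y_2,\dots,y_r$, and normalize its volume to be $1$. The signed volume of an ordered simplex in $\Delta$ is then the determinant of its vertices. The map $\ell_\Delta(y)=(\log(y_v/y_1))_{v\geq2}$ is a diffeomorphism $\Delta\to\R^{r-1}$. Its Jacobian matrix $(\delta_{vw}/y_v+1/y_1)$ is positive definite, so it preserves orientation.

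Take the standard triangulation of $\R^{r-1}$ by the simplices with ordered vertices
\[
m+\bm e_{\nu(1)}+\cdots+\bm e_{\nu(i-1)}\qquad(1\leq i\leq r),
\]
where $m\in\Z^{r-1}$, $\nu\in S_{r-1}$, and the $\bm e_j$ are the standard basis vectors. Such a simplex has orientation $\sgn(\nu)$. Let $h\colon\R^{r-1}\to\Delta$ be affine on each simplex, with $h(m)=p(\eps^m)/\tr p(\eps^m)$ at the vertices.

The difference $\ell_\Delta(h(t))-Bt$ is bounded at the vertices by hypothesis. On a simplex, each ratio $h_v/h_1$ lies between its extreme values at the vertices, so the difference is bounded everywhere. It follows that $\ell_\Delta\circ h$ is properly homotopic to $B$ and has degree $1$. It also follows that the number of simplices whose image contains a given $y\in\Delta$ is bounded independently of $y$.

Discard the null set formed by the images of the lower-dimensional faces and of the simplices on which $h$ is degenerate. For every remaining $y$, the signs of the Jacobian of $h$ at the points of $h^{-1}(y)$ add up to $1$. Integrating this equality over $\Delta$ gives \eqref{eqn degree}. The bound on the number of simplices gives absolute convergence.
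\end{proof}

Choose an embedding $\sigma_v$ for each place $v$. We fix a function $b\colon T\to F$ that depends only on the signs $s_v,s'_v\in\{0,\pm1\}$ of $\re x_{\sigma_v}$ and $\im x_{\sigma_v}$ at the complex places, and that satisfies
\begin{equation}\label{eqn twist}
\Tr_v(b(x)x)\asymp|x|_v\qquad(x\in T,\ 1\leq v\leq r).
\end{equation}
In particular these local traces are positive. Such a function exists: since $F$ is dense in $F_\R$, we can take $\sigma_v(b)$ within $1/2$ of $1$ at each real place, and within $1/2$ of $s_v-\ii s'_v$ at each complex place. Then $\re(b(x)x)_{\sigma_v}\geq|x|_v/2$. The upper bound in \eqref{eqn twist} holds because $b$ takes finitely many values.

For $x\in T$ and $\nu\in S_{r-1}$, define
\[
\beta_\nu(x)=\bigl(b(\eps_{\nu,i}x)\,\eps_{\nu,i}\bigr)_{1\leq i\leq r}\in F^r .
\]
Let $D=\prod_{\sigma\in X}(-\partial/\partial z_\sigma)$. For $\beta\in F^r$ with nonzero entries, define rational functions on $\C^X$ by
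\[
f_\beta(z)=\frac{\det\bigl(\Tr_v(\beta_iz)\bigr)_{v,i}}{N(z)\prod_{i=1}^r\Tr(\beta_iz)},\qquad
f_{\beta,k}=\frac{D^{k-1}f_\beta}{((k-1)!)^n}.
\]

\begin{prop}\label{prop sum}
For all $x\in T$ and $k\geq1$,
\[
\sum_{u\in\Gamma}\sum_{\nu\in S_{r-1}}\sgn(\nu)\,f_{\beta_\nu(ux),k}(ux)=N(x)^{-k}.
\]
\end{prop}

\begin{proof}
Fix $x$, and let $U\subset\C^X$ be the polydisc $|z_\sigma-x_\sigma|<\kappa|x_\sigma|$, where $0<\kappa<1$. For $z\in U$ and $u\in\Gamma$ put $p_z(u)_v=\Tr_v(b(ux)uz)$. Note that $b$ is evaluated at $ux$ and not at $uz$. We have $|p_z(u)_v-p_x(u)_v|\ll\kappa|ux|_v$. For small $\kappa$, \eqref{eqn twist} therefore gives
\[
|ux|_v\ll\re p_z(u)_v\leq|p_z(u)_v|\ll|ux|_v,
\]
uniformly in $z$ and $u$. Since $N(u)=1$, the quantity $N(z)f_{\beta_\nu(ux)}(uz)$ is the fraction in \eqref{eqn degree} for $p=p_z$. It is $O(\theta(ux))$ uniformly on $U$. Hence the series
\[
\sum_{u,\nu}\sgn(\nu)\,f_{\beta_\nu(ux)}(uz)
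\]
converges normally to a holomorphic function on $U$. By Lemma \ref{lem degree} it equals $N(z)^{-1}$ on $U\cap F_\R$. As $F_\R$ is a real form of $\C^X$, it equals $N(z)^{-1}$ on all of $U$.

Now apply $D^{k-1}$ term by term and set $z=x$. The operator $D$ commutes with the substitution $z\mapsto uz$ because $N(u)=1$, and $D^{k-1}N^{-1}=((k-1)!)^nN^{-k}$.
\end{proof}

The next lemma shows that only $r_2$ factors of $N(z)$ survive in each term of $f_{\beta,k}$. Given $\beta$ and a type $\Sigma$, let $L_{\beta,\Sigma}=(L_1,\dots,L_n)$ consist of the forms $L_i(z)=\Tr(\beta_iz)$ for $i\leq r$, followed by the coordinates $z_\sigma$ for $\sigma\in\Sigma$. Write $L_i=\sum_\sigma L_{i\sigma}z_\sigma$, and define $\delta_{\beta,\Sigma}$ and $c_{\beta,\Sigma,\bm m}$ by
\[
\delta_{\beta,\Sigma}=\det(\sigma(\beta_i))_{\sigma\notin\Sigma,\ i\leq r},\qquad
\prod_{\sigma\in X}\Bigl(\sum_{i=1}^nL_{i\sigma}t_i\Bigr)^{k-1}=\sum_{|\bm m|=n(k-1)}c_{\beta,\Sigma,\bm m}\,t^{\bm m}.
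\]
The rows of the determinant are ordered by their places.

\begin{lem}\label{lem expand}
We have
\begin{equation}\label{eqn expand}
f_{\beta,k}=\frac1{((k-1)!)^n}\sum_\Sigma\delta_{\beta,\Sigma}\sum_{\bmk}(\bmk-\one)!\,c_{\beta,\Sigma,\bmk-\one}\,L_{\beta,\Sigma}^{-\bmk},
\end{equation}
where $\bmk$ runs over the indices in Theorem \ref{thm all}. The numbers $\sqrt{d_F}\,\delta_{\beta,\Sigma}$ and $c_{\beta,\Sigma,\bm m}$ lie in $F_\Sigma$. If $\delta_{\beta,\Sigma}\neq0$, then $L_1,\dots,L_n$ are linearly independent.
\end{lem}

\begin{proof}
Row $v$ of the determinant in $f_\beta$ is $\sum_{\sigma\mid v}z_\sigma(\sigma(\beta_i))_i$. Expanding by multilinearity gives
\[
f_\beta=\sum_\Sigma\frac{\delta_{\beta,\Sigma}}{L_1\cdots L_n}.
\]
The chain rule $\partial/\partial z_\sigma=\sum_iL_{i\sigma}\,\partial/\partial L_i$ yields \eqref{eqn expand}. For $i>r$, the variable $t_i$ occurs in only one of the forms $\sum_jL_{j\sigma}t_j$, so only indices with $k_i\leq k$ appear.

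The group $\Gal(\overline\Q/F_\Sigma)$ fixes each $\sigma\in\Sigma$ and permutes the forms $\sum_jL_{j\sigma}t_j$. Hence $c_{\beta,\Sigma,\bm m}\in F_\Sigma$. Next, $\det(L_{i\sigma})=\pm\delta_{\beta,\Sigma}$, which gives the last assertion. For a $\Q$-basis $(w_j)$ of $F$ we obtain
\[
\pm\,\delta_{\beta,\Sigma}\det(\sigma(w_j))=\det(L_i(w_j))\in F_\Sigma,
\]
and $\det(\sigma(w_j))\in\Q^\times\sqrt{d_F}$.
\end{proof}

\subsection{Lattices and congruence conditions}
The first lemma isolates the use of smooth cones made in \cite{bekki}.

\begin{lem}\label{lem smooth}
Let $\Lambda$ be a lattice, and let $L_1,\dots,L_s\in\Hom(\Lambda,\Q)$ be linearly independent. There is a finite set of tuples $y=(y_1,\dots,y_s)$ with the following properties.
\begin{enumerate}
\item Each $y$ is part of a basis of $\Hom(\Lambda,\Z)$, and each $y_j$ is a nonzero linear combination of the $L_i$ with nonnegative coefficients.
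\item For every $\bmk\in\Z_{\geq1}^s$, the function $L^{-\bmk}$ is a nonnegative rational linear combination of the functions $y^{-\bmk'}$ with $\bmk'\in\Z_{\geq1}^s$ and $|\bmk'|=|\bmk|$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Section 11.1]{cls}, the closed cone spanned by the $L_i$ can be subdivided into finitely many cones, each spanned by a basis $y$ of the saturated sublattice $\Hom(\Lambda,\Z)\cap\sum_i\Q L_i$. This gives (1). Wherever all $L_i(x)>0$, we have
\[
(\bmk-\one)!\,L(x)^{-\bmk}=\int_{\Rpos^s}t^{\bmk-\one}\exp\Bigl(-\sum_it_iL_i(x)\Bigr)\,dt .
\]
On the piece belonging to $y$, substitute $\sum t_iL_i=\sum t'_jy_j$. Each $t_i$ is a nonnegative rational combination of the $t'_j$, and the Jacobian is rational. Expanding $t^{\bmk-\one}$ and integrating over $t'\in\Rpos^s$ gives (2).
\end{proof}

Let $R\subset\C$ be a subfield, and let $\psi$ be an $R$-valued Dirichlet character modulo $M$. We say that $\phi\colon(\Z/M\Z)^n\to R$ has \emph{central character} $\psi$ if $\phi(ax)=\psi(a)\phi(x)$ for all $a\in(\Z/M\Z)^\times$. In the next two statements $n\geq1$ is arbitrary.

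\begin{lem}\label{lem trivial}
Let $C\subset\R^n$ be an algebraic cone, and let $L_1,\dots,L_n$ be independent rational linear forms that are positive on $C$. Let $\phi$ have trivial central character. There is a finite set $\msC$ of algebraic cones in $\Rpos^n$ such that
\[
\sum_{x\in C\cap\Z^n}\phi(x)L(x)^{-\bmk}\in R\,\mcZ_{|\bmk|}(\msC)
\]
for all $\bmk\in\Z_{\geq1}^n$ with $\sum_{x\in C\cap\Z^n}L(x)^{-\bmk}<\infty$.
\end{lem}

\begin{proof}
An orbit of $(\Z/M\Z)^\times$ on $(\Z/M\Z)^n$ is the set of generators of a cyclic subgroup. By M\"obius inversion, $\phi$ is therefore an $R$-linear combination of indicator functions of lattices $\Lambda$ with $M\Z^n\subset\Lambda\subset\Z^n$. Apply Lemma \ref{lem smooth} to each $\Lambda$, with $s=n$. Each tuple $y$ maps $\Lambda$ onto $\Z^n$ and $C$ onto an algebraic cone $y(C)\subset\Rpos^n$. The sum of $y^{-\bmk'}$ over $C\cap\Lambda$ is $\zeta_{y(C)}(\bmk')$. By positivity, it converges whenever it occurs with a nonzero coefficient.
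\end{proof}

\begin{prop}\label{prop central}
Let $C\subset\Rpos^n$ be an algebraic cone, and let $\phi$ have central character $\psi$. Define $e\in\{1,2\}$ by $\psi(-1)=(-1)^e$, and put $S(C,\phi,\bmk)=\sum_{x\in C\cap\Z^n}\phi(x)x^{-\bmk}$. There is a finite set $\msC$ of algebraic cones in $\Rpos^{n+1}$ such that
\[
(2\pi\ii)^e\,\mfg(\bar\psi)\,S(C,\phi,\bmk)\in R\,\mcZ_{|\bmk|+e}(\msC)
\]
for all $\bmk\in\Z_{\geq1}^n$ satisfying
\begin{equation}\label{eqn log}
\sum_{x\in C\cap\Z^n}x^{-\bmk}\log(1+x_1+\cdots+x_n)<\infty .
\end{equation}
\end{prop}

\begin{proof}
The classical evaluation by generalized Bernoulli numbers gives $L(e,\bar\psi)\in R^\times(2\pi\ii)^e\mfg(\bar\psi)$. This also holds for imprimitive $\psi$, since the Euler factors lie in $R^\times$. So it suffices to treat $L(e,\bar\psi)S(C,\phi,\bmk)$.

If $e=2$, this is the sum of $\phi(x)\bar\psi(m)x^{-\bmk}m^{-2}$ over the lattice points $(x,m)$ of $C\times\Rpos$. The function $\phi(x)\bar\psi(m)$ has trivial central character, so Lemma \ref{lem trivial} applies.

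Let $e=1$. By linearity we may assume that $\phi\neq0$ is supported on the orbit $O$ of one vector $x^0$ modulo $M$. Let $d$ be the greatest common divisor of $M$ and the coordinates of $x^0$. Then $\psi$ is defined modulo $M/d$. Substituting $x=dx'$ and replacing $M$ by $M/d$, we reduce to $d=1$. We can then choose a linear form $l$ with positive integer coefficients and $l(x^0)\equiv1\pmod M$. On $O$ we have $\phi(x)=\phi(x^0)\psi(l(x))$.

In what follows, congruences are modulo $M$. For a positive integer $y$ put
\[
J(y)=\sum_{\substack{0<m\leq y\\ m\equiv y}}\frac1m-\sum_{\substack{m>0\\ m\equiv0}}\frac{y}{m(m+y)}
=\lim_{Y\to\infty}\Biggl(\sum_{\substack{0<m\leq Y\\ m\equiv y}}\frac1m-\sum_{\substack{0<m\leq Y\\ m\equiv0}}\frac1m\Biggr).
\]
Since $\psi$ is nontrivial, the second expression shows that $\sum_{a=1}^M\bar\psi(a)J(ay)=\psi(y)L(1,\bar\psi)$ for $y$ prime to $M$. Hence $L(1,\bar\psi)S(C,\phi,\bmk)$ is an $R$-linear combination of the sums
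\[
S'=\sum_{x}\sum_{\substack{0<m\leq y\\ m\equiv y}}\frac1{x^{\bmk}m},\qquad
S''=\sum_{x}\sum_{\substack{m>0\\ m\equiv0}}\frac{y}{x^{\bmk}m(m+y)} .
\]
Here $y=a\,l(x)$ for some $1\leq a\leq M$, and $x$ runs over the points of $C\cap\Z^n$ that reduce into $O$. By \eqref{eqn log}, both sums converge even without the congruence conditions. Moreover, these conditions on $(x,m)$ are invariant under $(\Z/M\Z)^\times$. So Lemma \ref{lem trivial} applies to $S'$, once we split its range into the two cones given by $m<y$ and $m=y$.

For $S''$, write $y=\sum c_jx_j$ with $c_j>0$. Multiply $x^{-\bmk}$ repeatedly by $1=\sum_jc_jx_j/y$, and stop in each term as soon as one of the $x_j$ has disappeared. This writes $x^{-\bmk}$ as a positive rational combination of products $y^{-h}\prod_{i\neq j}x_i^{-k'_i}$ of the same degree, with $h\geq1$ and all $k'_i\geq1$. Next use
\[
\frac{y^{1-h}}{m(m+y)}=\frac1{m(m+y)^h}+\sum_{s=2}^h\frac1{y^{h+1-s}(m+y)^s},
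\]
which follows by iterating $\frac1{ym}=\frac1{m+y}\bigl(\frac1y+\frac1m\bigr)$. Every resulting denominator has degree $|\bmk|+1$. It is a product of positive powers of $n+1$ independent rational forms, which are positive on $C\times\Rpos$ and belong to a finite list independent of $\bmk$. Each term is summable by positivity, so Lemma \ref{lem trivial} applies again.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm all}]
For later use we include a bounded $\mcO_{F,+}^\times$-invariant function $\phi$ on $\mfa_+$. The theorem is the case $\phi=1$.

Partition $T$ according to the signs of the real and imaginary parts of all the $(\eps_{\nu,i}x)_{\sigma_v}$. These forms are real multiples of forms defined over $F'\cap\R$. So the pieces are finitely many $(F'\cap\R)$-rational cones $C$, and on each of them $\beta_\nu$ has a constant value $\beta_\nu(C)$.

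Let $L=L_{\beta_\nu(C),\Sigma}$. By \eqref{eqn twist}, $L_i(x)\asymp\|x\|$ on $C$ for $i\leq r$. For the indices $\bmk$ in the theorem, we deduce that
\begin{equation}\label{eqn bound}
|L(x)^{-\bmk}|\ll\|x\|^{-rk}\prod_{\sigma\in\Sigma}|x_\sigma|^{-k}=\theta(x)^kN(x)^{-k}\qquad(x\in C).
\end{equation}
By \eqref{eqn conv} and Lemma \ref{lem expand}, we may therefore multiply the identity of Proposition \ref{prop sum} by $\phi(x)$, sum over $\mfa_+/\Gamma$, and rearrange. The result is
\begin{equation}\label{eqn main}
\sum_{x\in\mfa_+/\mcO_{F,+}^\times}\frac{\phi(x)}{N(x)^k}
=\frac1{[\mcO_{F,+}^\times:\Gamma]}\sum_{\nu,C}\sgn(\nu)\sum_{x\in C\cap\mfa}\phi(x)f_{\beta_\nu(C),k}(x).
\end{equation}

Insert \eqref{eqn expand} and drop the terms with $\delta_{\beta,\Sigma}=0$. In each remaining term, apply Lemma \ref{lem smooth} to $\Lambda=\mfa$ and $L_1,\dots,L_r$. The resulting forms satisfy $y_j(x)\asymp\|x\|$ on $C$, so \eqref{eqn bound} still holds with $y_1,\dots,y_r$ in place of $L_1,\dots,L_r$. Extend them to a basis $y_1,\dots,y_n$ of $\Hom(\mfa,\Z)$. After adding a large multiple of $y_1$ to $y_{r+1},\dots,y_n$, we have
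\begin{equation}\label{eqn comparable}
y_j(x)\asymp\|x\|\qquad(x\in C,\ 1\leq j\leq n).
\end{equation}
In the coordinates $y$, the lattice $\mfa$ becomes $\Z^n$ and $C$ becomes a cone in $\Rpos^n$. The embeddings in $\Sigma$ become a tuple $\lambda$ with $\Q(\lambda)=F_\Sigma$. None of these data depends on $k$. By Lemma \ref{lem expand}, the coefficients lie in $d_F^{-1/2}F_\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hecke}]
Put $R=\Q(\chi)$. Let $G$ be the Galois group over $\Q$ of the normal closure of $E$, and let $H$ be the subgroup fixing $F$. The complex conjugations generate a normal subgroup $A\subset G$, which is an elementary abelian $2$-group.

\emph{Step 1: reduction to totally real fields.}
The restriction of $W=\Ind_H^{HA}\chi$ to $A$ is $\Ind_{H\cap A}^A\chi$, a sum of distinct characters with values $\pm1$. So $W$ is, over $R$, the direct sum of its $A$-eigenlines, and $HA$ permutes these lines. Consequently $\rho=\Ind_H^G\chi=\bigoplus_{\gamma\in G/HA}\gamma W$ is a direct sum of $n$ lines over $R$, which are permuted by $G$ and individually preserved by $A$. Grouping the lines into orbits, we obtain $\rho=\bigoplus_j\Ind_{H_j}^G\chi_j$ with $H_j\supset A$ and $\chi_j\colon H_j\to R^\times$. Thus
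\[
L(s,\chi)=\prod_jL(s,\chi_j),
\]
where $\chi_j$ is a ray class character of a totally real field $K_j$ of degree $n_j$, and $\sum n_j=n$.

\emph{Step 2: the central character.}
In a basis adapted to the lines, $\rho(\gamma)$ is a monomial matrix. Let $\psi(\gamma)$ be the product of its nonzero entries, and let $\sgn(\gamma)$ be the sign of the underlying permutation. Then
\begin{equation}\label{eqn det}
\xi=\psi\cdot\sgn,\qquad \gamma(\sqrt d)=\sgn(\gamma)\sqrt d,\qquad\text{where }d=\prod_jd_{K_j}.
\end{equation}
In particular $\psi$ is a character. It has the same parity as $\xi$, because $d>0$.

Let $M$ be a positive integer divisible by all ramified primes and by the conductors of $\psi$ and of the $\chi_j$. For a prime $p\nmid M$, the cycles of the Frobenius at $p$ on the lines correspond to the primes $\mathfrak p\mid p$ of the fields $K_j$. The product of the entries along such a cycle is $\chi_j(\mathfrak p)$. By multiplicativity,
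\begin{equation}\label{eqn psi}
\prod_j\chi_j(a\mcO_{K_j})=\psi(a)\qquad(a\in\Z_{>0},\ \gcd(a,M)=1).
\end{equation}

\emph{Step 3: conical sums.}
If $\mfb$ runs over representatives of the narrow ideal classes of $K_j$, then
\[
L(k,\chi_j)=\sum_\mfb(N\mfb)^{-k}\sum_{x\in(\mfb^{-1})_+/\mcO_{K_j,+}^\times}\frac{\chi_j(x\mfb)}{N(x)^k}.
\]
The function $x\mapsto\chi_j(x\mfb)$ on $(\mfb^{-1})_+$ depends only on $x$ modulo $M\mfb^{-1}$, and every residue class contains totally positive elements. It thus defines a function modulo $M$ with central character $a\mapsto\chi_j(a\mcO_{K_j})$, for $a>0$.

Apply the proof of Theorem \ref{thm all} to these functions. Here $r_2=0$, so $F_\Sigma=\Q$. Multiplying over $j$, we find that $\sqrt d\,L(k,\chi)$ is a rational linear combination of sums $S(C,\phi,\bmk)$ with $|\bmk|=nk$. The pairs $(C,\phi)$ belong to a finite set independent of $k$. Each $C\subset\Rpos^n$ is a product of algebraic cones, and each $\phi$ has central character $\psi$ by \eqref{eqn psi}. On the $j$th factor of $C$, the $n_j$ coordinates are comparable by \eqref{eqn comparable}, and their exponents add up to $n_jk>n_j$. Hence \eqref{eqn log} holds, and Proposition \ref{prop central} gives
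\[
(2\pi\ii)^e\,\mfg(\bar\psi)\sqrt d\,L(k,\chi)\in R\,\mcZ_{nk+e}(\msC).
\]
Finally, $\Gal(\overline\Q/R)$ acts on $\mfg(\bar\psi)$ through $\psi$ and on $\mfg(\bar\xi)$ through $\xi$. By \eqref{eqn det}, the quotient $\mfg(\bar\psi)\sqrt d/\mfg(\bar\xi)$ lies in $R^\times$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm dedekind}]
We use the preceding proof with $E=F$ and $\chi=1$. Then $R=\Q$, the character $\xi$ is that of $\sqrt{d_F}$, and $\mfg(\xi)\in\Q^\times\sqrt{d_F}$. So Theorem \ref{thm hecke} settles the cases $e(F)=1$ and $e(F)=2$.

Let $e(F)=0$, so that $d_F>0$. If $\psi=1$, then $d_F/d$ is a square by \eqref{eqn det}. We then conclude by using Lemma \ref{lem trivial} instead of Proposition \ref{prop central} in Step 3. We therefore compute $\psi$.

The representation $\rho$ is the space of functions on $G/H$. The fixed field of $HA$ is the maximal totally real subfield $K$ of $F$, and every $A$-orbit $Y\subset G/H$ has $[F:K]=2^t$ elements, for some $t\geq0$. Choose a point $o_Y$ in each $Y$, with stabilizer $A_Y\subset A$. For a character $\eta$ of $A/A_Y\simeq(\Z/2\Z)^t$, let $w_{Y,\eta}$ be the function supported on $Y$ with $w_{Y,\eta}(ao_Y)=\eta(a)$. These functions span the lines of Step 1. Given $\gamma\in G$, write $\gamma o_Y=a_Yo_{\gamma Y}$ with $a_Y\in A$, and put $\eta'(a)=\eta(\gamma^{-1}a\gamma)$. Then
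\[
\gamma w_{Y,\eta}=\eta'(a_Y)\,w_{\gamma Y,\eta'},\qquad\text{so}\qquad\psi(\gamma)=\prod_Y\prod_{\eta'}\eta'(a_Y),
\]
where $\eta'$ runs over all characters of $A/A_{\gamma Y}$. The product of all characters of $(\Z/2\Z)^t$ is trivial unless $t=1$. Hence $\psi=1$ if $t\neq1$. If $t=1$, the set of lines consists of two copies of the $G$-set of orbits $Y$. Then $\sgn=1$ and $\psi=\xi$, which is trivial when $d_F$ is a square.

By \eqref{eqn e}, the only remaining case is that of a CM field $F$ with $d_F>0$. Then $m=[K:\Q]=r_2$ is even. Write $\zeta_F(s)=\zeta_K(s)L(s,\omega)$, where $\omega$ is the character of $F/K$. By \eqref{eqn psi}, $\omega(a\mcO_K)=\xi(a)$. The Siegel--Klingen theorem and the functional equation give
\[
\zeta_K(k)\in\Q\,\pi^{mk}\sqrt{d_K}\quad(k\text{ even}),\qquad L(k,\omega)\in\Q\,\pi^{mk}\sqrt{d_Fd_K}\quad(k\text{ odd}).
\]
The integer $h=mk-2m+2$ is even and positive, so $\zeta(h)\in\Q^\times\pi^h$ and $L(h,\xi)\in\Q^\times\pi^h\sqrt{d_F}$. Therefore $\sqrt{d_F}\,\zeta_F(k)$ is a rational multiple of
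\[
\zeta(2)^{m-1}L(h,\xi)\sqrt{d_K}\,L(k,\omega)\quad(k\text{ even}),\qquad
\zeta(2)^{m-1}\zeta(h)\sqrt{d_K}\,\zeta_K(k)\quad(k\text{ odd}).
\]
Expand $\sqrt{d_K}\,L(k,\omega)$ and $\sqrt{d_K}\,\zeta_K(k)$ as in Step 3, and the other $m$ factors as Dirichlet series. We obtain rational combinations of sums $S(C,\phi,\bmk)$ with $C\subset\Rpos^n$ and $|\bmk|=nk$, for finitely many pairs $(C,\phi)$. The central characters are trivial because $\xi^2=1$. Lemma \ref{lem trivial} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp}]
By homogeneity, \eqref{eqn orbit} holds on the dense subset $F\cap T$ of $T$. We turn it into an identity of meromorphic functions on a tube domain and then compare poles.

Each $C_i$ is defined by sign conditions on finitely many nonzero linear forms. Let $\mathscr W$ be the finite set of their kernels. For $u=\eps^{m'}$ put $\langle u\rangle=1+\|m'\|_\infty$, so that $\sum_u\langle u\rangle^{-r}<\infty$. In a fixed Euclidean ball, the points within distance $\delta$ of a hyperplane form a set of volume $O(\delta)$. Hence there are $\kappa>0$ and $x^0\in T$ with
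\begin{equation}\label{eqn generic}
\operatorname{dist}(x^0,u^{-1}W)>\kappa\langle u\rangle^{-r}\qquad(u\in\Gamma,\ W\in\mathscr W).
\end{equation}

Let $U$ be a small open ball about $x^0$ with closure in $T$, and put $\Omega=U+\ii F_\R\subset\C^X$. Suppose that $ux^0\in C_i$, and let $L$ be a factor of $P_i$. By (a) we have $L(ux^0)\gg\|u\|$, whereas $|L(ux)-L(ux^0)|\ll\|u\|\,\|x-x^0\|$. So we can choose $U$, independently of $u$, such that
\[
|L(uz)|\geq\re L(uz)=L(ux)\geq\tfrac12L(ux^0)\qquad(z=x+\ii y\in\Omega).
\]
The terms of the series
\[
H_i(z)=\sum_{u:\,ux^0\in C_i}\frac{c_i}{P_i(uz)Q_i(u)}
\]
are thus $O(|g_i(ux^0)|)$ on $\Omega$. By (c) and \eqref{eqn theta}, this is $O(\exp(-c'\langle u\rangle))$ for some $c'>0$. Hence $H_i$ is holomorphic on $\Omega$. Put
\[
\Phi(z)=\sum_i\frac{H_i(z)}{Q_i(z)}=\sum_{u\in\Gamma}\ \sum_{i:\,ux^0\in C_i}g_i(uz).
\]

Let $x\in U\cap F$ be at distance $\delta>0$ from $x^0$. By \eqref{eqn generic}, the points $ux$ and $ux^0$ lie in the same cones $C_i$ whenever $\langle u\rangle\leq(\kappa/\delta)^{1/r}$. For the other $u$, the terms of both $\Phi(x)$ and \eqref{eqn orbit} are $O(\exp(-c'\langle u\rangle))$. Therefore $\Phi(x)-N(x)^{-k}=O_j(\delta^j)$ for every $j\geq1$. By density and continuity this holds for all $x\in U$, so all Taylor coefficients of $\Phi-N^{-k}$ at $x^0$ vanish. Since $\Omega$ is connected, $\Phi=N^{-k}$ as meromorphic functions on $\Omega$.

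Now let $\Sigma$ be a type. Define $y\in F_\R$ by $y_\sigma=\ii x^0_\sigma$ for $\sigma\in\Sigma$ and $y_\sigma=0$ for real $\sigma$. The point $z^0=x^0+\ii y\in\Omega$ satisfies $z^0_\sigma=0$ and $z^0_{\bar\sigma}=2x^0_{\bar\sigma}$ for $\sigma\in\Sigma$. So its vanishing coordinates are exactly those in $\Sigma$. Fix the other coordinates, and expand in Laurent series in the variables $z_\sigma$, $\sigma\in\Sigma$. The coefficient of $\prod_{\sigma\in\Sigma}z_\sigma^{-k}$ is nonzero for $N^{-k}$. For $H_i/Q_i$ it vanishes unless all these variables divide $Q_i$. The theorem follows.
\end{proof}

\section{Examples}\label{sec example}

\subsection{The case of the cubic field of discriminant $-23$}
Let $F=\Q(\alpha)$ with $\alpha^3=\alpha+1$. This field is not quasi-real. It has class number one, $\mcO_F=\Z[\alpha]$ and $\mcO_{F,+}^\times=\alpha^\Z$, so $\zeta_{F,+}(\mcO_F,s)=\zeta_F(s)$. Let $\tau$ be the real embedding, taken as the first place. Let $\sigma$ be the embedding with $\arg\sigma(\alpha)=90^\circ+\varphi$, where $\varphi\approx49.67^\circ$.

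Take $\eps_1=\alpha^{-1}$. Let $b(x)$ be $\alpha^{-3}$, $\alpha^{-1}$, $\alpha$ or $\alpha^3$ according as $\arg x_\sigma$ lies in $[0^\circ,90^\circ)$, $[90^\circ,180^\circ)$, $[180^\circ,270^\circ)$ or $[270^\circ,360^\circ)$. Then $|\arg(b(x)x)_\sigma|<60^\circ$, so \eqref{eqn twist} holds. The function $\beta_\nu(x)=(\alpha^{a_j},\alpha^{a'_j})$ is constant on eight consecutive half-open sectors $T_j\subset T$:
\[
\begin{array}{c|cccccccc}
j&1&2&3&4&5&6&7&8\\\hline
\text{initial angle}&0^\circ&\varphi&90^\circ&90^\circ+\varphi&180^\circ&180^\circ+\varphi&270^\circ&270^\circ+\varphi\\
a_j&-3&-3&-1&-1&1&1&3&3\\
a'_j&0&2&2&-4&-4&-2&-2&0
\end{array}
\]
The two types contribute complex conjugate terms, so \eqref{eqn main} becomes
\[
\zeta_F(k)=\frac2{((k-1)!)^3}\re\sum_{j=1}^8\sum_{\substack{|\bmk|=3k\\ k_3\leq k}}\ \sum_{x\in T_j\cap\mcO_F}
\frac{\delta_j\,(\bmk-\one)!\,c_{j,\bmk-\one}}{\Tr(\alpha^{a_j}x)^{k_1}\Tr(\alpha^{a'_j}x)^{k_2}\,\sigma(x)^{k_3}} .
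\]
Here $\delta_j=\tau(\alpha)^{a_j}\bar\sigma(\alpha)^{a'_j}-\tau(\alpha)^{a'_j}\bar\sigma(\alpha)^{a_j}$. The number $c_{j,\bm m}$ is the coefficient of $t^{\bm m}$ in
\[
\bigl(\tau(y)\bar\sigma(y)(\sigma(y)+t_3)\bigr)^{k-1},\qquad y=t_1\alpha^{a_j}+t_2\alpha^{a'_j}.
\]

\subsection{The case of $F=\Q(\sqrt[4]{-2})$}
This field is totally complex but not CM, and $d_F=2^{11}$. With $K=\Q(\sqrt2)$ we have
\[
\zeta_F(s)=\zeta(s)L(s,\chi_{-8})L(s,\omega),
\]
where $\omega$ is the character of $K(\sqrt[4]2)/K$. For a totally positive element $p+q\sqrt2$ with $p$ odd, quadratic reciprocity gives
\[
\omega\bigl((p+q\sqrt2)\bigr)=\chi_{-8}(p)\,s(q/p\bmod4),
\]
where $s(1)=-1$ and $s(0)=s(2)=s(3)=1$.

The field $K$ has narrow class number one. Apply \eqref{eqn main} to it with $\eps_1=3-2\sqrt2$ and the constant function $b=(2+\sqrt2)/4$. The two linear forms are $x_1=p+q$ and $x_2=p-q$, the determinant is $1/\sqrt2$, and the coefficients are those of $\bigl(\frac18(t_1^2+6t_1t_2+t_2^2)\bigr)^{k-1}$. For $k=2$ this yields
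\[
\zeta_F(2)=\frac1{4\sqrt2}\sum_{\substack{p>\sqrt2|q|\\ x_3,\,x_4>0}}\phi(p,q,x_3,x_4)
\Bigl(\frac1{x_1^3x_2}+\frac3{x_1^2x_2^2}+\frac1{x_1x_2^3}\Bigr)\frac1{x_3^2x_4^2},
\]
where $\phi=\chi_{-8}(px_3)\,s(q/p)$ for odd $p$, and $\phi=0$ for even $p$.

Each of the two $L$-functions has a nontrivial central character, but $\phi$ has a trivial one. Explicitly, let $\Lambda_{a,c}\subset\Z^4$ be the lattice defined by $q\equiv ap\pmod4$ and $x_3\equiv cp\pmod8$, and let $\Lambda'_{a,c}$ be its sublattice where $p$ is even. Then
\[
\phi=\sum_{a\in\Z/4\Z}\ \sum_{c\in(\Z/8\Z)^\times}s(a)\chi_{-8}(c)\bigl(1_{\Lambda_{a,c}}-1_{\Lambda'_{a,c}}\bigr).
\]
Lemma \ref{lem smooth} now expresses $\sqrt2\,\zeta_F(2)$ as a rational linear combination of ordinary conical zeta values of weight $8$, for $\Q(\sqrt2)$-rational cones in $\Rpos^4$.

\begin{thebibliography}{99}

\bibitem{bekki}
H.~Bekki, On the conical zeta values and the Dedekind zeta values for totally real fields, arXiv:2211.13921.

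\bibitem{bekki2}
H.~Bekki, Shintani--Barnes cocycles and values of the zeta functions of algebraic number fields, Algebra Number Theory \textbf{17} (2023); arXiv:2104.09030.

\bibitem{colmez}
P.~Colmez, R\'esidu en $s=1$ des fonctions z\^eta $p$-adiques, Invent. Math. \textbf{91} (1988), 371--389.

\bibitem{cls}
D.~A.~Cox, J.~B.~Little and H.~K.~Schenck, \textit{Toric varieties}, Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem{df}
F.~Diaz y Diaz and E.~Friedman, Signed fundamental domains for totally real number fields, arXiv:1303.3989.

\bibitem{dit}
W.~Duke, \"O.~Imamo\=glu and \'A.~T\'oth, On a method of Hurwitz and its applications, preprint.

\bibitem{ef}
M.~Espinoza and E.~Friedman, Twisters and signed fundamental domains for number fields, arXiv:1903.07089.

\bibitem{gpz}
L.~Guo, S.~Paycha and B.~Zhang, Conical zeta values and their double subdivision relations, Adv. Math. \textbf{252} (2014), 343--381.

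\bibitem{neukirch}
J.~Neukirch, \textit{Algebraic number theory}, Grundlehren der mathematischen Wissenschaften 322, Springer, 1999.

\bibitem{sczech}
R.~Sczech, Eisenstein group cocycles for $\mathrm{GL}_n$ and values of $L$-functions, Invent. Math. \textbf{113} (1993), 581--616.

\bibitem{shintani}
T.~Shintani, A remark on zeta functions of algebraic number fields, in \textit{Automorphic forms, representation theory and arithmetic (Bombay, 1979)}, Springer, 1981, 255--260.

\bibitem{terasoma}
T.~Terasoma, Rational convex cones and cyclotomic multiple zeta values, arXiv:math/0410306.

\end{thebibliography}
\end{document}
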